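\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\af}{\mathrm{af}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fl}{\widetilde{Fl}}
\newcommand{\mk}[1]{\overset{#1}{\longrightarrow}}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}

\title{A short proof of the affine Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Pieri rule for the cohomology of the affine flag variety, conjectured by Lam, Lapointe, Morse and Shimozono and first proved by Lee. We write the generating function of strong strips as an ordered product of operators on the affine nilHecke algebra. A computation with two adjacent factors shows that this product is a cap operator. The proof uses neither affine insertion nor symmetric functions, and it also gives an equivariant rule.
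\end{abstract}
\maketitle

\section{Introduction}

A basic problem of affine Schubert calculus is to describe products of Schubert classes by the combinatorics of the affine symmetric group $W_\af$. For the finite flag variety, Sottile \cite{Sot96} showed that multiplication by a special class is governed by monotone chains in the Bruhat order. Lam, Lapointe, Morse and Shimozono \cite{LLMS10} introduced the affine version of these chains, the strong strips. They proved a Pieri rule for the affine Grassmannian of $SL(n)$ by means of their affine insertion algorithm, and conjectured that it extends to the affine flag variety $\fl$.

Lee \cite{Lee17} proved the conjecture by comparing cap operators with the Pieri operators of Berg, Saliola and Serrano \cite{BSS14}. He showed that the two families satisfy the same relations with the affine Fomin--Stanley algebra. For the Pieri operators, the main relation comes from affine insertion. For the cap operators, it comes from Lam's work \cite{Lam08} on the homology of the affine Grassmannian.

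In this paper, we give a direct proof that uses none of these results. We need only standard facts on the Bruhat order and the basic properties of the nilHecke algebra of Kostant and Kumar \cite{KK86}. The possibility of an algebraic derivation from this algebra was raised in the introduction of \cite{LLMS10}. We first state the rule and then describe the argument.

\subsection{The affine Pieri rule}
Fix $n\geq 2$ and view $W_\af$ as a group of permutations of $\mathbb{Z}$. Following \cite{Lee17}, we write $w\mk{a}v$, and call this a \emph{marked strong cover}, if $w$ covers $v$ in the Bruhat order and there are $i\leq 0<j$ with $w=vt_{ij}$ and $a=w(j)=v(i)$. A \emph{strong strip} of size $m$ from $w$ to $u$ is a chain
\[ w=w_0\mk{a_1}w_1\mk{a_2}\cdots\mk{a_m}w_m=u,\qquad a_1>a_2>\cdots>a_m. \]
Let $\rho_m=s_{m-1}\cdots s_1s_0$, with indices modulo $n$ and $\rho_0=\id$. Let $p^w_{u,v}$ be the structure constants of the equivariant cohomology of $\fl$ in the Schubert basis. When $\ell(w)=\ell(u)+\ell(v)$, they are the structure constants of ordinary cohomology.

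\begin{thm}[\cite{Lee17}]\label{main}
Let $w,u\in W_\af$ and $m=\ell(w)-\ell(u)\geq 0$. Then $p^w_{\rho_m,u}$ is the number of strong strips from $w$ to $u$.
\end{thm}

\subsection{Strip operators}
The nilHecke algebra, extended to a field of fractions, has the Schubert basis $\{A_w\}$ and the basis $W_\af$. Cap operators are the operators that are diagonal in the second basis. For each integer $a$ we define an operator $J_a$ in the first basis. It sums over the covers with mark $a$ and has one additional diagonal term, which vanishes nonequivariantly. Thus the ordered product
\[ \cdots(1+zJ_{-1})(1+zJ_0)(1+zJ_1)\cdots \]
generates strong strips. The point of the diagonal term is that $J_a+J_{a+1}$ and $J_aJ_{a+1}$ commute with left multiplication by $s_a$. So the value of the product at any group element can be read off from its value at the identity. The product is then seen to be diagonal, and Theorem \ref{main} follows.

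Several ingredients have precedents. Checking the sum and the product of two neighbors is the familiar way to show that symmetric polynomials in the Jucys--Murphy elements are central \cite{Juc74}. Left divided differences are a standard tool in equivariant Schubert calculus \cite{Bri97,MNS22}, and they are used in \cite{NNS26} for a Pieri formula on the finite flag variety. The expansion in Lemma \ref{special} is a form of the generating series of double complete symmetric functions; see \cite{Mol09}, and \cite{LS11} for the affine Grassmannian. Equivariant Pieri rules for the finite flag variety appear in \cite{Rob02,LRSY18,FGX22}, and \cite{FGX22} also applies divided differences to such series. To our knowledge, the commutation property of the $J_a$ and the resulting equivariant rule for $\fl$ are new.

\smallskip
The paper is organized as follows. Sections 2 and 3 collect the facts we need on the Bruhat order and on the nilHecke algebra. In Section 4, we study the operators $J_a$ and prove Theorem \ref{main}. In Section 5, we record the equivariant rule and treat the marking used in \cite{LLMS10,BSS14}, which differs from the one above.

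\section{Preliminaries}

\subsection{Affine symmetric group}
Congruences are modulo $n$. The group $W_\af$ consists of the bijections $w$ of $\mathbb{Z}$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its reflections are the elements $t_{ij}$ for $i\not\equiv j$, where $t_{ij}$ exchanges $i+rn$ and $j+rn$ for all $r\in\mathbb{Z}$ and fixes the other integers. The simple reflections are $s_k=t_{k,k+1}$. We write $v\lessdot w$ for a cover in the Bruhat order, and we use two standard facts \cite[Chapter 2 and Section 8.3]{BB05}.
\begin{enumerate}
\item[(B1)] For $i<j$ with $i\not\equiv j$, we have $v<vt_{ij}$ if and only if $v(i)<v(j)$. Likewise, $w<s_kw$ if and only if $w^{-1}(k)<w^{-1}(k+1)$.
\item[(B2)] If $w<s_kw$, the elements covered by $s_kw$ are $w$ and the elements $s_ku$ with $u\lessdot w$ and $u<s_ku$.
\end{enumerate}
The second fact is seen by deleting a letter from a reduced word of $s_kw$ that starts with $s_k$.

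The next lemma is also well known \cite[Section 2.3]{LLMS10}. By a \emph{point} of $w$ we mean a pair $(r,w(r))$.

\begin{lem}\label{rect}
Let $v\lessdot w=vt_{ij}$ with $i<j$. Then the open rectangle $(i,j)\times(v(i),v(j))$ contains no point of $v$ and no point of $w$.
\end{lem}

\begin{proof}
Write $w=v_1s_kv_2$ and $v=v_1v_2$ with $\ell(v)=\ell(v_1)+\ell(v_2)$. Then $t_{ij}=v_2^{-1}s_kv_2$, so $|v_2(i)-v_2(j)|=1$. By (B1), every inversion of $v_2$ is an inversion of $v$. Hence a point $(r,v(r))$ in the rectangle would give $v_2(i)<v_2(r)<v_2(j)$, which is impossible. A point $(r,w(r))$ in the rectangle has $r\not\equiv i,j$ by periodicity, so it would be a point of $v$.
\end{proof}

\subsection{Marked strong covers}
For $a\in\mathbb{Z}$, put $\chi_a(w)=1$ if $w^{-1}(a)>0$, and $\chi_a(w)=0$ otherwise. Note that $\chi_a(s_kw)=\chi_{s_k(a)}(w)$. If $v\lessdot w$, the reflection $v^{-1}w$ sends $j=w^{-1}(a)$ to $i=v^{-1}(a)$, so it equals $t_{ij}$ whenever $i\neq j$. Therefore
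\begin{equation}\label{cover}
w\mk{a}v \quad\Longleftrightarrow\quad v\lessdot w,\quad \chi_a(w)=1,\quad \chi_a(v)=0.
\end{equation}
In this case $w(i)>a$, and the rectangle of Lemma \ref{rect} is $(i,j)\times(a,w(i))$.

The following is the only property of pairs of covers that we need.

\begin{lem}\label{two}
Let $b=a+1$ and $s=s_a$, and suppose that $0<w^{-1}(a)<w^{-1}(b)$.
\begin{enumerate}
\item No cover with mark $a$ starts at $sw$.
\item If $w\mk{a}u$, then $u<su$, and $su\mk{a}u$ is the unique cover with mark $a$ that starts at $su$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $j=w^{-1}(a)$ and $j'=w^{-1}(b)$, so that $0<j<j'$.

(1) The permutation $sw$ has the points $(j,b)$ and $(j',a)$. A cover with mark $a$ would have a rectangle $(i,j')\times(a,c)$ with $i\leq 0$ and $c=sw(i)>a$. Since $i\neq j$, we have $c>b$. So the rectangle would contain $(j,b)$, contrary to Lemma \ref{rect}.

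(2) Write $u=wt_{ij}$ with $i\leq 0$. We have $j'\not\equiv j$ because $b\not\equiv a$. We also have $j'\not\equiv i$, because $i<j'$ and $w(i)\geq b=w(j')$. Hence $u(i)=a$ and $u(j')=b$. So $u<su$ by (B1), and $su\mk{a}u$ by \eqref{cover}.

Put $x=su$, so that $x(i)=b$ and $x(j')=a$. By (B2) we have $x\lessdot sw=xt_{ij}$. Thus $x(j)>b$, and
\[ R=(i,j)\times(b,x(j)) \]
contains no point of $x$. Suppose that $x\mk{a}v$ with $v\neq u$. Then $v=xt_{i'j'}$ with $i'\leq 0$ and $i'\neq i$. Thus $x(i')>b$, and
\[ R'=(i',j')\times(a,x(i')) \]
contains no point of $x$. Since $(i,b)\notin R'$, we get $i<i'<j<j'$. If $x(i')<x(j)$, then $(i',x(i'))\in R$. If $x(i')>x(j)$, then $(j,x(j))\in R'$. Both are impossible.
\end{proof}

\section{NilHecke algebra}

\subsection{Definition}
We recall the construction of \cite{KK86} for the maximal torus of $SL(n)$; see also \cite{Kum02,LLMSSZ}. The symmetric algebra of the weight lattice is $S=\mathbb{Z}[y_1,\ldots,y_n]/(y_1+\cdots+y_n)$. We set $y_{a+n}=y_a$ and choose signs so that the simple roots are $\alpha_k=y_{k+1}-y_k$. The group $W_\af$ acts by $w\cdot y_a=y_{w(a)}$. Let $z$ be an indeterminate fixed by $W_\af$, and let $F$ be the fraction field of $S[z]$.

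Let $F_{W_\af}$ be the left $F$-vector space with basis $W_\af$, with the product $(gv)(hw)=g(v\cdot h)\,vw$. Linear always means left $F$-linear. The elements $A_k=\alpha_k^{-1}(1-s_k)$ satisfy $A_k^2=0$ and
\begin{equation}\label{leibniz}
A_kg=(s_k\cdot g)A_k+\alpha_k^{-1}(g-s_k\cdot g)\qquad(g\in F).
\end{equation}
In particular,
\begin{equation}\label{Ay}
A_ky_{k+1}=y_kA_k+1,\qquad A_ky_k=y_{k+1}A_k-1.
\end{equation}
The product $A_{k_1}\cdots A_{k_r}$ vanishes unless $s_{k_1}\cdots s_{k_r}$ is a reduced word of some $w$. In that case it depends only on $w$ and is denoted by $A_w$. The $A_w$ form a basis of $F_{W_\af}$, and their $S$-span is the \emph{nilHecke algebra}. For each $d$, the elements $A_w$ with $\ell(w)\leq d$ span the same finite-dimensional space $V_d$ as the elements $w$ with $\ell(w)\leq d$.

We say that a linear operator $X$ \emph{commutes with} $A_k$ if $X(A_kx)=A_kX(x)$ for all $x\in F_{W_\af}$. It then commutes with $s_k=1-\alpha_kA_k$ as well.

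\begin{lem}\label{test}
A linear operator $X$ commutes with $A_k$ provided that $X(A_{s_kw})=A_kX(A_w)$ whenever $w<s_kw$.
\end{lem}

\begin{proof}
If $s_kw<w$, then $A_kA_w=0$ and $A_kX(A_w)=A_k^2X(A_{s_kw})=0$. So $X(A_kx)=A_kX(x)$ for every basis element $x=A_w$. By \eqref{leibniz} and linearity, the identity passes from $x$ to $gx$ for $g\in F$.
\end{proof}

\subsection{Cap operators}
Let $\Delta:F_{W_\af}\to F_{W_\af}\otimes_F F_{W_\af}$ be the linear map with $\Delta(v)=v\otimes v$ for $v\in W_\af$. Kostant and Kumar \cite{KK86} showed that
\[ \Delta(A_w)=\sum_{u,v}p^w_{u,v}\,A_u\otimes A_v, \]
where the structure constant $p^w_{u,v}\in S$ is homogeneous of degree $\ell(u)+\ell(v)-\ell(w)$. For a linear form $f$ on $F_{W_\af}$, define the \emph{cap operator} $D_f=(f\otimes 1)\Delta$. Thus
\begin{equation}\label{cap}
D_f(v)=f(v)\,v,\qquad D_f(A_w)=\sum_{u,v}f(A_u)\,p^w_{u,v}\,A_v.
\end{equation}

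For $l\geq 0$, let $f_l$ be the linear form given on $v\in W_\af$ by
\[ f_l(v)=\prod_{a:\,v^{-1}(a)>l}(1+zy_a)\Big/\prod_{a>0}(1+zy_a). \]
The two index sets differ by finitely many integers, and their common indices are to be cancelled. Put $q_m=(1+zy_1)\cdots(1+zy_m)$, so that $f_m(\id)=1/q_m$.

\begin{lem}\label{special}
We have $f_0(A_{\rho_m})=z^m/q_m$ for all $m\geq 0$, and $f_0(A_u)=0$ for all other $u\in W_\af$.
\end{lem}

\begin{proof}
For $v\in W_\af$ we have $vA_k=(y_{v(k+1)}-y_{v(k)})^{-1}(v-vs_k)$. If $k\not\equiv l$, then $s_k$ preserves $\{j:j>l\}$, so $f_l(vs_k)=f_l(v)$. On the other hand,
\[ f_l(v)=(1+zy_{v(l+1)})f_{l+1}(v),\qquad f_l(vs_l)=(1+zy_{v(l)})f_{l+1}(v). \]
By linearity, $f_l(xA_k)$ equals $zf_{l+1}(x)$ if $k\equiv l$, and $0$ otherwise. So $f_0(A_{k_{m-1}}\cdots A_{k_0})$ equals $z^m/q_m$ if $k_r\equiv r$ for all $r$, and $0$ otherwise. In particular the word defining $\rho_m$ is reduced, and the lemma follows.
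\end{proof}

\section{Strip operators and the affine Pieri rule}

For $a\in\mathbb{Z}$, define linear operators $C_a$ and $J_a$ by
\[ C_aA_w=\sum_{w\mk{a}v}A_v,\qquad J_aA_w=C_aA_w+\chi_a(w)\,y_aA_w. \]
By \eqref{cover}, we have $J_aA_w=0$ whenever $\chi_a(w)=0$. These operators preserve each $V_d$. On $V_d$ we have $J_a=0$ for $a\ll 0$, and $J_a=y_a$ for $a\gg 0$. Hence we may define
\[ T=\prod_{a\in\mathbb{Z}}\frac{1+zJ_a}{1+z\chi_a(\id)y_a}, \]
since all but finitely many factors act trivially on $V_d$. Products over $a$ are written with $a$ increasing from left to right, so larger marks act first. We will show that $T=D_{f_0}$.

In the next two lemmas, fix $a\in\mathbb{Z}$ and write $b=a+1$, $s=s_a$ and $A=A_a$.

\begin{lem}\label{sum}
The operator $J_a+J_b$ commutes with $A$, and so does $J_c$ for $c\not\equiv a,b$.
\end{lem}

\begin{proof}
We apply Lemma \ref{test}. Let $w<sw$ and abbreviate $\chi_c=\chi_c(w)$. Recall that $AA_u$ is $A_{su}$ if $u<su$, and $0$ otherwise. So (B2) and \eqref{cover} give, for every $c\in\mathbb{Z}$,
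\[ C_cA_{sw}=A\,C_{s(c)}A_w+\chi_{s(c)}(1-\chi_c)A_w. \]
If $c\not\equiv a,b$, the last term vanishes and $y_c$ commutes with $A$. This proves the claim for $J_c$. Since $\chi_a\leq\chi_b$ by (B1), the cases $c=a$ and $c=b$ read
\begin{equation}\label{CA}
C_aA_{sw}=A\,C_bA_w+(\chi_b-\chi_a)A_w,\qquad C_bA_{sw}=A\,C_aA_w.
\end{equation}
By \eqref{Ay}, the diagonal terms of $(J_a+J_b)A_{sw}$ are
\[ (\chi_by_a+\chi_ay_b)A_{sw}=A\,(\chi_by_b+\chi_ay_a)A_w-(\chi_b-\chi_a)A_w. \]
Adding the three identities gives $(J_a+J_b)A_{sw}=A\,(J_a+J_b)A_w$.
\end{proof}

\begin{lem}\label{product}
The operator $J_aJ_b$ commutes with $A$.
\end{lem}

\begin{proof}
Again let $w<sw$. Every $A_u$ occurring in $C_bA_w$ has $\chi_b(u)=0$, so $J_bA_u=0$. We claim that $A\,J_aA_u=0$. This is clear if $\chi_a(u)=0$. Otherwise $su<u$ by (B1), and Lemma \ref{sum} gives
\[ A\,J_aA_u=A\,(J_a+J_b)A_u=(J_a+J_b)(AA_u)=0. \]
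So only the diagonal term of $J_bA_w$ contributes to $A\,J_aJ_bA_w$, that is,
\begin{equation}\label{right}
A\,J_aJ_bA_w=\chi_b(w)\,Ay_b\,J_aA_w.
\end{equation}
We must show that this equals $J_aJ_bA_{sw}$. If $\chi_a(w)=0$, then $J_aA_w=0$ and $J_bA_{sw}=0$, so both vanish.

Otherwise $0<w^{-1}(a)<w^{-1}(b)$, and Lemma \ref{two} applies. Together with \eqref{CA}, it gives
\[ J_bA_{sw}=y_bA_{sw}+\sum_{w\mk{a}u}A_{su}. \]
It also gives the effect of $J_a$ on each term:
\[ J_aA_{sw}=y_aA_{sw},\qquad J_aA_{su}=y_aA_{su}+A_u=Ay_bA_u, \]
where the last equality is \eqref{Ay}. Since $y_ay_b$ commutes with $A$, we obtain
\[ J_aJ_bA_{sw}=Ay_b\,(y_aA_w+C_aA_w)=Ay_b\,J_aA_w. \]
This agrees with \eqref{right}, because $\chi_b(w)=1$.
\end{proof}

\begin{thm}\label{diag}
We have $T=D_{f_0}$. Consequently, for all $w\in W_\af$,
\begin{equation}\label{series}
T(A_w)=\sum_{m\geq 0}\frac{z^m}{q_m}\sum_{u}p^w_{\rho_m,u}\,A_u.
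\end{equation}
\end{thm}

\begin{proof}
For a finite interval $I\subset\mathbb{Z}$, put $T_I=\prod_{a\in I}(1+zJ_a)$. After clearing denominators, the equality $T(v)=f_0(v)v$ is equivalent to
\begin{equation}\label{eigen}
T_I(v)=\prod_{a\in I}\bigl(1+z\chi_a(v)y_a\bigr)\,v
\end{equation}
for any one sufficiently large $I$. This holds for $v=\id$, since $C_aA_\id=0$.

Assume that it holds for $v$. Given $k$, choose a large interval $I$ with $s_k(I)=I$. Then $T_I$ is a product of factors $1+zJ_c$ with $c\not\equiv k,k+1$ and of factors
\[ (1+zJ_a)(1+zJ_{a+1})=1+z(J_a+J_{a+1})+z^2J_aJ_{a+1}\qquad(a\equiv k). \]
By Lemmas \ref{sum} and \ref{product}, each of them commutes with $A_k$, hence with $s_k$. Therefore
\[ T_I(s_kv)=s_kT_I(v)=\prod_{a\in I}\bigl(1+z\chi_a(v)y_{s_k(a)}\bigr)\,s_kv=\prod_{a\in I}\bigl(1+z\chi_a(s_kv)y_a\bigr)\,s_kv. \]
So \eqref{eigen} holds for $s_kv$, and by induction for all of $W_\af$. Thus $T=D_{f_0}$. Now \eqref{series} follows from \eqref{cap} and Lemma \ref{special}.
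\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The coefficients in \eqref{series} lie in $S[[z]]$, so we may set all $y_a$ equal to $0$. The left side becomes $\prod_a(1+zC_a)A_w$, in which the coefficient of $z^mA_u$ is the number of strong strips of size $m$ from $w$ to $u$. On the right side, the coefficient of $z^mA_u$ becomes the constant term of $p^w_{\rho_m,u}$. For $m=\ell(w)-\ell(u)$, this is $p^w_{\rho_m,u}$ itself.
\end{proof}

\section{Applications}

\subsection{Equivariant Pieri rule}
Let $\gamma=(w_0\mk{a_1}\cdots\mk{a_r}w_r)$ be a strong strip. If $a$ is a mark of $\gamma$, put $\epsilon_a=0$. Otherwise put $\epsilon_a=\chi_a(w_h)$, where $h$ is the number of marks greater than $a$. Define
\[ \wt(\gamma)=z^r\prod_{a\in\mathbb{Z}}\frac{1+z\epsilon_ay_a}{1+z\chi_a(\id)y_a}. \]

\begin{cor}
For $m\geq 1$ and all $w,u\in W_\af$, the equivariant structure constant $p^w_{\rho_m,u}$ is the coefficient of $z^m$ in $q_{m-1}\sum_\gamma\wt(\gamma)$, where $\gamma$ runs over the strong strips from $w$ to $u$.
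\end{cor}

\begin{proof}
Expanding the product $T$ shows that $\sum_\gamma\wt(\gamma)$ is the coefficient of $A_u$ in $T(A_w)$. For $r<m$, the series $q_{m-1}z^r/q_r$ is a polynomial in $z$ of degree less than $m$. For $r\geq m$, its lowest term is $z^r$. So its coefficient of $z^m$ is $\delta_{rm}$, and the claim follows from \eqref{series}.
\end{proof}

For example, let $n=2$ and $w=s_1s_0$. There are two strong strips from $w$ to $s_0$, with marks $1$ and $-1$. Their weights are $z/(1+zy_1)$ and $z/(1+zy_0)$. Hence $p^w_{\rho_1,s_0}=2$ and $p^w_{\rho_2,s_0}=y_1-y_0$.

\subsection{The other marking}
In \cite{LLMS10,BSS14}, the cover $v\lessdot w=vt_{ij}$ with $i\leq 0<j$ is marked by $w(i)$ instead of $w(j)$. Strong strips are again the descending chains with decreasing marks.

\begin{cor}
Theorem \ref{main} also holds for this marking.
\end{cor}

\begin{proof}
Let $B_cA_w$ be the sum of $A_v$ over the covers with mark $c$ in the new sense. As in \eqref{cover}, these are the $v\lessdot w$ with $\chi_c(w)=0$ and $\chi_c(v)=1$, so $B_c^2=0$. We must show that $\prod_c(1+zB_c)=\prod_a(1+zC_a)$.

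Let $\omega$ be the involutive ring automorphism of $F_{W_\af}$ given by
\[ \omega(w)(i)=1-w(1-i),\qquad \omega(y_a)=-y_{1-a},\qquad \omega(z)=-z. \]
It sends $s_k$ to $s_{-k}$ and $A_w$ to $A_{\omega(w)}$, and $\chi_a(\omega(w))=1-\chi_{1-a}(w)$. Hence $\omega C_a\omega=B_{1-a}$. By Theorem \ref{diag}, the linear operator $\omega T\omega$ multiplies $v\in W_\af$ by
\[ \prod_{c}\frac{1+z(1-\chi_c(v))y_c}{1+z(1-\chi_c(\id))y_c}=f_0(v)^{-1}. \]
So $\omega T\omega=T^{-1}$. Now set all $y_a$ equal to $0$ in the matrices of these operators in the basis $\{A_w\}$. We find that the inverse of $\prod_a(1+zC_a)$ is
\[ \cdots(1-zB_1)(1-zB_0)(1-zB_{-1})\cdots. \]
Since $B_c^2=0$, this is also the inverse of $\prod_c(1+zB_c)$.
\end{proof}

Finally, the shift $s_k\mapsto s_{k+l}$, $y_a\mapsto y_{a+l}$ commutes with $\Delta$. It carries the rule to the element $s_{l+m-1}\cdots s_{l+1}s_l$ and to covers with $i\leq l<j$. This is the full statement of \cite[Conjecture 4.15]{LLMS10}.

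\end{document}
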